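\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\D}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{{\cal D}}
\newcommand{\EE}{{\cal E}}
\newcommand{\FF}{{\cal F}}
\newcommand{\RR}{{\cal R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp bounds on curvature-induced binding\\ in leaky wires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We consider the Laplacian in $L^2(\R^2)$ with an attractive
$\delta$ interaction of strength $\alpha$ on an infinite curve of
total curvature $\theta$. For every $\theta<\pi$, the curve with a
single corner is shown to have the lowest ground state. The binding
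energies $e_j$ obey a Lieb--Thirring inequality with the critical
exponent $1/4$. If the chord-arc constant is close to one, it reads
$\sum_j e_j^{1/4}\le(\alpha/6\pi)^{1/2}\theta$, and the constant is
optimal. For any larger exponent and $\theta$ small enough, the
single corner is the only maximizer.}
\end{quote}


\section{Introduction}

This paper asks how much binding a given amount of bending can
produce in a leaky quantum wire. The wire is described by the formal
Hamiltonian $-\Delta-\alpha\delta(x-\Gamma)$, where $\alpha>0$ and
$\Gamma$ is an infinite planar curve. If $\Gamma$ is straight, the
spectrum is $[-\frac14\alpha^2,\infty)$. Exner and Ichinose \cite{EI}
discovered that every bent, asymptotically straight wire has an
eigenvalue below this threshold. Their theorem does not say how deep
the bound states lie or how many of them there are.

Quantitative information is available mostly in limiting regimes.
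Strong coupling is surveyed in \cite{Ex}, weak bending of a fixed
profile was treated by Exner and Kondej \cite{EK}, and the sharply
broken line in \cite{EN,DR}. For general curves there is a lower
bound on the spectrum in terms of the chord-arc constant, due to
Lobanov, Lotoreichik and Popov \cite{LLP}. The isoperimetric
inequalities known for loops \cite{EHL}, arcs \cite{Lo} and stars
\cite{EL} identify the shapes which bind {\em least}. Lieb--Thirring
inequalities were obtained for locally perturbed hard-wall tubes
\cite{ELW}, but we know of none for the states which curvature
induces in a leaky wire.

We measure the bending by the total absolute curvature $\theta$,
corners included, and look for the shapes which bind {\em most}. Our
first main result, Theorem~\ref{ground}, solves this problem for the
ground state: for every $\alpha>0$ and $\theta<\pi$ the broken line
is the unique optimizer. For arbitrary $\theta$ the spectrum lies
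above $-\frac14\alpha^2(1+\theta/\pi)^2$, which is sharp at all
multiples of $\pi$ (Theorem~\ref{universal}).

The other results concern all the binding energies $e_j$ together. By
Theorem~\ref{LT}, the total curvature of a chord-arc curve controls
$\sum_j e_j^p$ if and only if $p\ge\frac14$. Our second main result,
Theorem~\ref{sharp}, gives the optimal constant at the critical
exponent,
$$ \sum_j e_j^{1/4}\le\sqrt{\frac{\alpha}{6\pi}}\;\theta\,, $$
for curves of any total curvature whose chord-arc constant is close
enough to one. The constant is approached by many distant,
infinitesimal corners. For $p>\frac14$ and small $\theta$, on the
contrary, the single corner is again optimal
(Theorem~\ref{supercrit}).

As in \cite{EI}, we work with the Birman--Schwinger operator. The new
geometric ingredient is that the squared chords of a curve dominate
those of a broken line whose vertex is placed at random. We then
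apply Jensen's inequality, as was done in the opposite direction for
loops in \cite{EHL}. The eigenvalue sums are reduced to a
one-dimensional problem. Bounds on moments below $\frac12$ by local
integrals of the potential are known there \cite{NW,FNR}, but we need
one which is exact to the second order. It is derived in the appendix
from the theorem of Hundertmark, Lieb and Thomas \cite{HLT}.


\section{Generalized Schr\"odinger operators}

Let $\gamma:\R\to\R^2$ be a Lipschitz map with $|\dot\gamma|=1$ a.e.,
and let $m$ be the image of the Lebesgue measure under $\gamma$.
Suppose that for some $M\ge1$ all discs satisfy
\begin{equation}\label{growth}
m(B(x,r))\le 2Mr\,.
\end{equation}
Then for every nonincreasing $g\ge0$ and every $x\in\R^2$,
\begin{equation}\label{schur}
\int_\R g(|x-\gamma(t)|)\,\D t\le 2M\int_0^\infty g(r)\,\D r\,.
\end{equation}
In particular, $m$ belongs to the generalized Kato class. By
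\cite{BEKS} the form
$$ \EE[\psi]:=\|\nabla\psi\|^2-\alpha\int_\R|\psi(\gamma(s))|^2\,\D s\,,
\qquad \psi\in W_{1,2}(\R^2)\,, $$
is therefore closed and bounded below, with the core
$C_0^\infty(\R^2)$. We denote the associated operator by
$H_{\alpha,\gamma}$. For $\kappa>0$ let $\RR^\kappa_\gamma$ be the
operator on $L^2(\R)$ with the kernel
$$ \RR^\kappa_\gamma(s,t):=\frac{\alpha}{2\pi}\,K_0(\kappa\varrho(s,t))\,,
\qquad \varrho(s,t):=|\gamma(s)-\gamma(t)|\,. $$
By (\ref{schur}) and the Schur test,
$\|\RR^\kappa_\gamma\|\le\alpha M/2\kappa$. We use the
Birman--Schwinger principle in the following form.

\begin{proposition}\label{BS}
The spectral subspace of $H_{\alpha,\gamma}$ for
$(-\infty,-\kappa^2)$ has the same dimension as that of
$\RR^\kappa_\gamma$ for $(1,\infty)$. If
$\inf\sigma(H_{\alpha,\gamma})=-\kappa^2$, then
$\|\RR^\kappa_\gamma\|=1$.
\end{proposition}
Indeed, with
$Tf:=\alpha^{1/2}((-\Delta+\kappa^2)^{-1/2}f)\circ\gamma$ the form
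$\EE+\kappa^2$ is equivalent to $I-T^*T$, while
$\RR^\kappa_\gamma=TT^*$.

For a finite measure $U\ge0$ on $\R$ we denote by $-q_j(U)^2$ the
negative eigenvalues of $-\D^2/\D s^2-U$ in ascending order, with
$q_j(U)=0$ if there are fewer than $j$ of them. It is proved in
\cite[Sec.~3]{HLT} that
\begin{equation}\label{HLT}
\sum_j q_j(U)\le\frac12\,U(\R)\,.
\end{equation}


\section{Formulation of the problem}

We always assume that the curve has finite total curvature:
\begin{description}
\item{\em (a0)} $\dot\gamma=(\cos\varphi,\sin\varphi)$, where
$\varphi$ has bounded variation and its jumps do not exceed $\pi$ in
modulus. We put $\nu:=|\D\varphi|$ and $\theta:=\nu(\R)$.
\end{description}
Some of the results also need the chord-arc condition of \cite{EI}:
\begin{description}
\item{\em (a1)} $\varrho(s,t)\ge c|s-t|$ for some $c\in(0,1)$ and all
$s,t\in\R$.
\end{description}
If $\theta<\pi$, then $\varphi$ stays in an interval of length
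$\theta$, so {\em (a1)} holds with $c=\cos(\theta/2)$. The model
example is the {\em broken line}
$\gamma_\theta(s):=(s\cos\frac\theta2,|s|\sin\frac\theta2)$.
Quantities which refer to it carry the index $\theta$, and those of
the straight line the index $0$.

Assumption {\em (a1)} gives (\ref{growth}) with $M=1/c$. The next
lemma shows that {\em (a0)} alone gives it with $M=(\theta+\pi)/2$.

\begin{lemma}\label{dna}
A compact convex set $Q$ with nonempty interior and perimeter $P$
satisfies $m(Q)\le(\theta+\pi)P/2\pi$.
\end{lemma}
{\sl Proof:} We use the ``DNA inequality'' \cite{LR,NP}: a closed
curve in $Q$ of total curvature $\Theta$ has length at most
$\Theta P/2\pi$. Let $S:=\gamma^{-1}(Q)\cap[-N,N]$. Cut $\R$ into
intervals of length $\epsilon$ and mark the smallest and the largest
point of $S$ in each closed interval that meets $S$. The marked
points define a polygon inscribed in the curve and contained in $Q$.
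Since $\varrho(s,t)\ge(t-s)(1-\nu((s,t)))$ for $s<t$, its length is
at least $|S|-\epsilon\theta$. As for any inscribed polygon
\cite{Su}, its total curvature is at most $\theta$. Running through
it forth and back we get a closed curve of twice the length with
$\Theta\le2\theta+2\pi$. Now let $\epsilon\to0$ and $N\to\infty$.
\quad\QED\vspace{3mm}

Let $\lambda_1(\gamma)\le\lambda_2(\gamma)\le\dots$ be the minimax
values of $H_{\alpha,\gamma}$. The objects of our interest are the
binding energies and their moments,
$$ e_j(\gamma):=\Big(-\frac14\alpha^2-\lambda_j(\gamma)\Big)_+\,,
\qquad S_p(\gamma):=\sum_j e_j(\gamma)^p\,. $$
If $S_p$ is finite, the spectrum below $-\frac14\alpha^2$ is
discrete. For the broken line we have $e_1(\gamma_\theta)>0$ by
\cite{EI}, and by \cite{EK}
\begin{equation}\label{weak}
e_1(\gamma_\theta)=\frac{\alpha^2\theta^4}{36\pi^2}\,(1+o(1))
\qquad\text{as}\quad\theta\to0\,.
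\end{equation}

Dilations of the plane change $\alpha$ but neither $\theta$ nor $c$.
{\em In all the proofs we therefore put $\alpha=2$,} so that the
threshold is $-1$. The letters $b,b_i$ and $C$ denote small and large
positive constants, which are absolute unless a dependence is
indicated.

The operator $\RR^\kappa_0$ is the Fourier multiplier
$(k^2+\kappa^2)^{-1/2}$. The difference
$\DD_\kappa:=\RR^\kappa_\gamma-\RR^\kappa_0$ has the kernel
$$ \DD_\kappa(s,t)=\frac1\pi\int_{\varrho(s,t)}^{|s-t|}\kappa K_1(\kappa r)\,\D r\ge0\,, $$
which decreases with $\kappa$ because $rK_1(r)$ is decreasing. Put
$W(s):=\int_\R\DD_1(s,t)\,\D t$. Then (\ref{schur}) and the Schwarz
inequality give
\begin{equation}\label{DW}
0\le W\le M-1\,,\qquad
|(f,\DD_\kappa g)|\le\|W^{1/2}f\|\,\|W^{1/2}g\|\quad\text{for }\kappa\ge1\,.
\end{equation}
The chords are expressed through the tangent by the identity
\begin{equation}\label{chord}
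(t-s)^2-\varrho(s,t)^2=\iint_{s<u<v<t}|\dot\gamma(u)-\dot\gamma(v)|^2\,\D u\,\D v\,.
\end{equation}
It yields $t-s-\varrho\le\frac12(t-s)\,\nu((s,t))^2$. Hence, whenever
$s<t$ and $\varrho(s,t)\ge c(t-s)$,
\begin{equation}\label{Dest}
\DD_1(s,t)\le C_c\,\e^{-c(t-s)/2}\,\nu((s,t))^2\,.
\end{equation}
Under {\em (a1)}, Minkowski's inequality now implies
\begin{equation}\label{West}
W(s)^{1/2}\le C_c\int_\R\e^{-c|s-a|/4}\,\D\nu(a)\,.
\end{equation}
In particular, $W$ is integrable, and
$W_\theta(s)\le C\theta^2\e^{-|s|/4}$ for $\theta\le\pi/2$.


\section{The lowest possible ground state}

We can now state the first main result.

\begin{theorem}\label{ground}
Let $\alpha>0$ and let $\gamma$ have total curvature
$\theta\in(0,\pi)$. Then
$\lambda_1(\gamma)\ge\lambda_1(\gamma_\theta)$, with equality only if
the curve is congruent to the broken line $\gamma_\theta$.
\end{theorem}
{\sl Proof:} We first compare the chords. For later use we include a
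remainder term. It involves the part of the curvature which does not
fit into one short arc,
$$ \sigma:=\inf_{x\in\R}\,\nu(\R\setminus[x-1,x+1])\,, $$
and the indicator function $B(s,t)$ of the set where $st<0$ and
$|s|,|t|\in(1,2)$.

\begin{lemma}\label{random}
There is a probability measure $\mu$ on $\R$, with the same support
as $\nu$, such that for all $s,t$
$$ \varrho(s,t)^2\ge\int_\R\Big[\varrho_\theta(s-a,t-a)^2
+\sigma\sin\theta\;B(s-a,t-a)\Big]\,\D\mu(a)\,. $$
\end{lemma}
{\sl Proof:} Put $\phi(s):=\nu((-\infty,s])-\theta/2$ and define
$\mu$ by
$$ \mu((-\infty,s]):=\frac12+\frac{\sin\phi(s)}{2\sin(\theta/2)}\,. $$
For $u<v$ let $\vartheta:=\nu((u,v])$ and
$\beta:=(\theta-\vartheta)/2$. Since
$\frac12|\phi(u)+\phi(v)|\le\beta<\pi/2$, we have
$$ \mu((u,v])\,\sin\frac\theta2
=\sin\frac\vartheta2\,\cos\frac{\phi(u)+\phi(v)}2
\ge\sin\frac\vartheta2\,\cos\beta\,. $$
Moreover,
$$ \frac{\sin(\vartheta/2)}{\cos\beta}
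=\sin\frac\theta2-\cos\frac\theta2\,\tan\beta
\le\sin\frac\theta2-\beta\cos\frac\theta2\,. $$
Multiplying the two inequalities we find, for a.e. $u<v$,
$$ |\dot\gamma(u)-\dot\gamma(v)|^2\le4\sin^2\frac\vartheta2
\le\mu((u,v])\Big[4\sin^2\frac\theta2-(\theta-\vartheta)\sin\theta\Big]\,. $$
Insert this into (\ref{chord}) and write
$\mu((u,v])=\int1_{u<a\le v}\,\D\mu(a)$. For a fixed $a$, the first
term of the bracket gives exactly (\ref{chord}) for the broken line
with the vertex at $a$. The second term is nonpositive. If
$B(s-a,t-a)=1$, the domain of integration contains the unit square
$a-1<u<a<v<a+1$, on which $\theta-\vartheta\ge\sigma$.
\quad\QED\vspace{2mm}

The function
$x\mapsto K_0(\kappa\sqrt x)=\frac12\int_0^\infty\e^{-\kappa^2\tau-x/4\tau}\tau^{-1}\D\tau$
is convex and decreasing. The lemma and Jensen's inequality thus give
\begin{equation}\label{jensen}
\RR^\kappa_\gamma(s,t)\le\int_\R
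\Big[\RR^\kappa_\theta(s-a,t-a)-b_1\theta\sigma\,B(s-a,t-a)\Big]\,\D\mu(a)
\end{equation}
with $b_1=0$ for all $\theta<\pi$ and $\kappa>0$. For
$\theta\le\pi/2$ and $1\le\kappa\le2$ the inequality holds with an
absolute constant $b_1\in(0,1/6\pi)$. This is because the remainder
vanishes unless $\varrho^2\le16$, and on $(0,16]$ the derivative of
our convex function is bounded away from zero.\vspace{2mm}

\noindent{\sl Proof of Theorem~\ref{ground}, continued:} Let
$\lambda_1(\gamma_\theta)=-\kappa^2$, so that $\kappa>1$ and
$\|\RR^\kappa_\theta\|=1$. Let $\bar\RR$ be the $\mu$-average of the
translates of $\RR^\kappa_\theta$. The kernels are positive, so
(\ref{jensen}) gives $\|\RR^\kappa_\gamma\|\le\|\bar\RR\|\le1$. By
Proposition~\ref{BS} this means $\lambda_1(\gamma)\ge-\kappa^2$.

In the case of equality, $\|\bar\RR\|=1$. By (\ref{Dest}), both
$\RR^\kappa_\theta$ and $\bar\RR$ are Hilbert--Schmidt perturbations
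of $\RR^\kappa_0$, whose norm is $1/\kappa<1$. Hence both have the
eigenvalue one. By the Perron--Frobenius theorem it is simple, with
normalized positive eigenfunctions $f_\theta$ and $f$, respectively.
Since $(f,\bar\RR f)=1$, the function $f$ maximizes the form of
$\mu$-almost every translate. Thus $f=f_\theta(\cdot-a)$ for
$\mu$-a.e. $a$. A nonzero $L^2$ function cannot be periodic, so $\mu$
is a point mass, and so is $\nu$. \quad\QED\vspace{3mm}

Beyond $\theta=\pi$ the wire can fold back on itself, and the binding
keeps growing.

\begin{theorem}\label{universal}
Every curve satisfying (a0) obeys
$$ \lambda_1(\gamma)\ge-\frac{\alpha^2}4\Big(1+\frac\theta\pi\Big)^2 . $$
If $\theta=n\pi$ with an integer $n\ge1$, the right-hand side is the
infimum of $\lambda_1$ over simple polygonal lines of total curvature
less than $\theta$.
\end{theorem}
{\sl Proof:} We follow Maz'ya's level-set argument \cite{Ma}. Let
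$h:=(\theta+\pi)/2\pi$ and $\psi\in C_0^\infty(\R^2)$. For a.e.
$\tau>0$ the set $\{|\psi|^2\ge\tau\}$ is a finite union of smooth
connected domains. The perimeter of each is at least that of its
convex hull. Lemma~\ref{dna} and the coarea formula therefore give
$$ \int|\psi|^2\,\D m\le h\int\big|\nabla|\psi|^2\big|\,\D x
\le2h\,\|\psi\|\,\|\nabla\psi\|\,, $$
and hence $\EE[\psi]\ge-\alpha^2h^2\|\psi\|^2$.

Now join the points $((-1)^jR,j\epsilon)$, $j=0,\dots,n+1$, and
extend the first and last segments to halflines. This zigzag has $n$
corners. On test functions supported in $|x_1|<R$, its form tends as
$\epsilon\to0$ to that of a straight line with the coupling
$(n+1)\alpha$. Letting $R\to\infty$ we get the second claim.
\quad\QED\vspace{3mm}

The optimality of the corner is not tied to the $\delta$ interaction
or to the plane. Consider a unit-speed curve in $\R^n$, $n\ge2$, whose
total curvature, the length of its tangent indicatrix, is
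$\theta\in(0,\pi)$. Let it generate the regular potential
$$ V_\gamma(x):=\int_\R\int_0^\infty\e^{-\beta|x-\gamma(s)|^2}\,\D\rho(\beta)\,\D s\,, $$
where $\rho$ is a positive measure with
$\int\beta^{-1/2}\D\rho<\infty$. The potential is bounded, because
the curve advances in a fixed direction with speed at least
$\cos(\theta/2)$.

\begin{proposition}
$\;\inf\sigma(-\Delta-V_\gamma)\ge\inf\sigma(-\Delta-V_{\gamma_\theta})$.
\end{proposition}
{\sl Proof:} Denote the two operators by $H$ and $H_\theta$, and
expand $(\e^{-tH}1)(\gamma(0))$ into the Dyson series. Integrate over
the space variables one at a time, using
$$ \int_{\R^n}\e^{-\sum_i a_i|x-y_i|^2}\D x
=\Big(\frac\pi a\Big)^{n/2}\e^{-\sum_{i<j}a_ia_j|y_i-y_j|^2/a}\,,
\qquad a:=\sum_i a_i\,. $$
The result is a superposition of terms
$\exp(-\sum c_{ij}\varrho(s_i,s_j)^2)$, where neither the
coefficients $c_{ij}\ge0$ nor the positive weights depend on
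$\gamma$. Lemma~\ref{random} holds in $\R^n$ with the same proof.
Jensen's inequality thus yields
$(\e^{-tH}1)(\gamma(0))\le\|\e^{-tH_\theta}1\|_\infty$. The
exponential growth rate of the right-hand side is
$-\inf\sigma(H_\theta)$ by \cite[Sec.~B.5]{Si}. Since the heat kernel
is positive, for every normalized $0\le g\in C_0^\infty$ the
left-hand side at time $t+1$ is at least a positive multiple of
$(g,\e^{-tH}g)\ge\e^{-t(g,Hg)}$. Let $t\to\infty$ and optimize over
$g$. \quad\QED


\section{Moments of the binding energies}

Next we take all the bound states into account.

\begin{theorem}\label{LT}
(i) Under (a0) and (a1) we have
$S_{1/4}(\gamma)\le C_c\,\alpha^{1/2}\theta$.\\[1mm]
(ii) If $\theta<\pi$, then
$S_{1/4}(\gamma)\le C\alpha^{1/2}\tan(\theta/2)$. Broken lines show
that this order is optimal both as $\theta\to0$ and as
$\theta\to\pi$.\\[1mm]
(iii) For every $p\in(0,\frac14)$ and $\theta\in(0,\pi)$ there is a
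convex polygonal line of total curvature $\theta$ with
$S_p(\gamma)=\infty$.
\end{theorem}
{\sl Proof:} We begin by passing to one dimension. In the first claim
below we use the splitting of $(I-\RR^\kappa_0)^{-1}$ employed in
\cite{EK}.

\begin{lemma}\label{reduction}
Let $W$ be integrable. If $\|W\|_\infty<\frac23$, then
$e_j(\gamma)\le q_j(U)^2$ for all $j$, where
$U:=2W/(1-\frac32W)$. Without the smallness assumption the same holds
with $U:=C_MW$.
\end{lemma}
{\sl Proof:} Let $\kappa^2=1+q^2$ with $q>0$, and write $n_-$ for the
maximal dimension of a subspace on which a form is negative. By
Proposition~\ref{BS} it is enough to show that
$$ n_-(I-\RR^\kappa_\gamma)\le n_-(k^2+q^2-U)\,, $$
where $k=-i\,\D/\D s$. With $E_k:=(k^2+\kappa^2)^{1/2}$ we have
$$ (I-\RR_0^\kappa)^{-1}=1+\frac1{E_k+1}+\frac2{k^2+q^2}
\le\frac32+\frac2{k^2+q^2}\,. $$
By (\ref{DW}) and the usual Birman--Schwinger argument,
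\begin{align*}
n_-(I-\RR^\kappa_\gamma)&\le n_-(I-\RR^\kappa_0-W)
=n_-\big(I-W^{1/2}(I-\RR^\kappa_0)^{-1}W^{1/2}\big)\\
&\le n_-\big(I-\tfrac32W-2W^{1/2}(k^2+q^2)^{-1}W^{1/2}\big)\,.
\end{align*}
If $\|W\|_\infty<\frac23$, the last number equals $n_-(k^2+q^2-U)$.

In the general case we may assume $\kappa\le M$, for otherwise
$\|\RR^\kappa_\gamma\|<1$. Split $\RR^\kappa_\gamma$ into the
operator $T$ with the kernel
$\pi^{-1}K_0(\kappa\max(\varrho,r_0))$ and a remainder. By
(\ref{schur}) we can choose $r_0=r_0(M)$ so that the remainder has
norm at most $\frac14$. The $s$-derivative of the kernel of $T$ is
bounded by $K_1(\max(\varrho,r_0))$, so $\|kT\|\le C_M$ by
(\ref{schur}) again. Let $P$ be the projection onto $|k|\le\Lambda$.
For $\Lambda=\Lambda(M)$ large enough we thus have
$(h,\RR^\kappa_\gamma h)\le\frac12\|h\|^2$ whenever $Ph=0$. Writing
$f=g+h$ with $g=Pf$ and using (\ref{DW}), we get
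\begin{align*}
(f,(I-\RR^\kappa_\gamma)f)&\ge(g,(I-\RR^\kappa_0-W)g)
-2M^{1/2}\|W^{1/2}g\|\,\|h\|+\tfrac12\|h\|^2\\
&\ge\Big(g,\Big[\frac{k^2+q^2}{2(M^2+\Lambda^2)}-(1+2M)W\Big]g\Big)\,.
\end{align*}
In the last step we used $1-E_k^{-1}=(k^2+q^2)/E_k(E_k+1)$. Hence $P$
maps every negative subspace of $I-\RR^\kappa_\gamma$ injectively
onto a negative subspace of $k^2+q^2-C_MW$. \quad\QED\vspace{2mm}

The one-dimensional estimate we need is the following. Its proof is
given in the appendix.

\begin{lemma}\label{oned}
Let $U\ge0$ be bounded and integrable, and let $\R$ be partitioned
into bounded intervals $I_n$ with $\inf_n|I_n|>0$. Put
$u_n:=\int_{I_n}U$ and $\delta_n:=|I_n|u_n$, and suppose that
$\delta_n\le\frac1{12}$ for all $n$. Then
$$ \sum_jq_j(U)^{1/2}\le\sum_n\Big(r_n^{1/2}+2\delta_n^{5/4}u_n^{1/2}\Big)
\le\sum_nu_n^{1/2}\,, $$
where
$$ r_n:=\frac{u_n}2-\frac{1-\delta_n}4\iint_{I_n\times I_n}U(s)U(t)\,|s-t|\,\D s\,\D t\,. $$
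\end{lemma}

Finally, distant corners bind independently.

\begin{lemma}\label{corners}
Let $\{\theta_n\}$ be a finite or infinite sequence of positive
numbers with the sum $\theta<\pi$, and let $\epsilon\in(0,1)$. There
is a convex polygonal line with these exterior angles such that
$S_p(\gamma)\ge(1-\epsilon)^p\sum_ne_1(\gamma_{\theta_n})^p$ for all
$p>0$.
\end{lemma}
{\sl Proof:} For each $\gamma_{\theta_n}$ choose a test function with
Rayleigh quotient below $-1-(1-\epsilon)e_1(\gamma_{\theta_n})$,
supported within a distance $R_n\ge1$ from the vertex. Make the edge
between the $n$-th and $(n+1)$-th vertex longer than
$(R_n+R_{n+1})/\cos(\theta/2)$. By {\em (a1)} the test functions,
moved to the respective vertices, have disjoint supports. The rest of
the curve can only lower their energies, so the minimax principle
gives the claim. \quad\QED\vspace{2mm}

\noindent{\sl Proof of Theorem~\ref{LT}, continued:} Apply
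Lemma~\ref{oned} to $U=C_MW$ and to intervals of the common length
$(12MC_M)^{-1/2}$. Together with Lemma~\ref{reduction} this gives
\begin{equation}\label{cells}
S_{1/4}(\gamma)\le C_M^{1/2}\sum_n\Big(\int_{I_n}W\Big)^{1/2}.
\end{equation}
Taking $M=1/c$ and using (\ref{West}) we get (i).

The bound in (ii) follows from (i) if $\theta\le\pi/2$. For
$\pi/2<\theta<\pi$ we use (\ref{cells}) with $M=\pi$. Choose the
origin of the parameter so that both open halflines have
$\nu$-measure at most $\theta/2$. Write $W=W_1+W_2$, where $W_1(s)$
collects the $t$ of the same sign as $s$. Such pairs satisfy
$\varrho\ge2^{-1/2}|s-t|$, so $W_1$ obeys (\ref{West}) with
$c=2^{-1/2}$ and contributes at most $C$. The other pairs satisfy
$\varrho\ge|s|\cos\frac\theta2$. Applying (\ref{schur}) to
$g(r)=\e^{r/2}K_0(r)$ we find
$W_2(s)\le C\exp(-\frac12|s|\cos\frac\theta2)$. Thus $W_2$
contributes at most $C/\cos\frac\theta2$, as required.

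The order is optimal as $\theta\to0$ by (\ref{weak}). For
$\theta\to\pi$ we argue as in \cite{EN}. Write the arms of
$\gamma_\theta$ as $y=\pm x\cot\frac\theta2$, $x>0$, and take
$\psi=g(x)\e^{-2|y|}$ with $g$ supported in $(0,X)$, where
$X:=\frac1{40}\tan\frac\theta2$. Then
$\EE[\psi]/\|\psi\|^2\le\|g'\|^2/\|g\|^2-3$, so $e_j\ge1$ for all
$j\le X/\pi$.

To get (iii), use Lemma~\ref{corners} and (\ref{weak}) with
$\theta_n$ proportional to $n^{-1/(4p)}$. \quad\QED


\section{Optimal constants}

Our second main result is the sharp form of the critical inequality.

\begin{theorem}\label{sharp}
There is an absolute constant $c_0<1$ such that every non-straight
curve satisfying (a0) and (a1) with $c\ge c_0$ obeys
$$ S_{1/4}(\gamma)<\sqrt{\frac\alpha{6\pi}}\;\theta\,. $$
If $0<\theta\le2\arccos c_0$, the right-hand side is the supremum of
$S_{1/4}$ over all curves of total curvature $\theta$.
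\end{theorem}
{\sl Proof:} The second claim follows from the first, together with
(\ref{weak}) and Lemma~\ref{corners} applied to $N$ equal angles,
$N\to\infty$.

By (\ref{weak}) the inequality is an equality to the leading order
for a small corner. We therefore need the sign of the next term. For
$Z\ge0$ define
$$ \FF(Z):=\int Z+\frac32\int Z^2-\iint Z(s)Z(t)\,|s-t|\,\D s\,\D t\,, $$
and let $W_{\theta,L}(s)$ be the integral of the broken-line kernel
$\DD_1(s,t)$ over $|s-t|<L$.

\begin{lemma}\label{second}
$\;\FF(W_{\theta,L})\le\frac{\theta^2}{3\pi}(1-b_2\theta^2)$ for all
small enough $\theta$ and $L^{-1}$.
\end{lemma}
{\sl Proof:} We use
$$ \int_0^\infty rK_0\,\D r=1\,,\qquad\int_0^\infty r^2K_0\,\D r=\frac\pi2\,,
\qquad\int_0^\infty r^2K_0^2\,\D r=\frac{\pi^2}{32}\,. $$
The chords joining the two arms are the vectors $s+t\e^{i\theta}$
with $s,t>0$. They fill a sector of angle $\theta$, with the Jacobian
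$\sin\theta$. Hence
$$ \int W_{\theta,L}\le\int W_\theta=\frac2\pi\Big(\frac\theta{\sin\theta}-1\Big)
=\frac{\theta^2}{3\pi}\Big(1+\frac{7\theta^2}{60}+O(\theta^4)\Big)\,. $$
For $st<0$ and $r=|s-t|$ we have
$\varrho_\theta^2=r^2-4|st|\sin^2\frac\theta2$, so
$\theta^{-2}\DD_1(s,t)\to K_1(r)|st|/2\pi r$ as $\theta\to0$. By
(\ref{Dest}) and dominated convergence,
$3\pi\theta^{-2}W_{\theta,L}(s)$ tends to $w(s):=\frac12v(|s|)$ as
$\theta\to0$ and $L\to\infty$, with the majorant $C\e^{-|s|/4}$. Here
$$ v(s)=3s\int_s^\infty K_1(r)\Big(1-\frac sr\Big)\D r
=\int_0^13y\,g(s/y)\,\D y\,,\qquad g(r):=rK_0(r)\,, $$
the second form being obtained by an integration by parts. It shows
that $v$ is a probability density on $(0,\infty)$ with the mean
$3\pi/8$. By Minkowski's inequality,
$$ \int v^2\le\Big(\frac65\Big)^2\frac{\pi^2}{32}<0.45\,. $$
The difference of two independent variables with the density $v$ has
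a density bounded by $\int v^2$. Its mean modulus is thus at least
$(4\int v^2)^{-1}$. Consequently,
$$ \iint w(s)w(t)|s-t|\,\D s\,\D t-\frac32\int w^2
\ge\frac{3\pi}8+\frac1{8\cdot0.45}-\frac34\cdot0.45>1.11\,. $$
It follows that
$$ \FF(W_{\theta,L})\le\frac{\theta^2}{3\pi}
\Big(1-\Big[\frac{1.11}{3\pi}-\frac7{60}+o(1)\Big]\theta^2\Big)\,, $$
and $1.11>7\pi/20$. \quad\QED\vspace{2mm}

\noindent{\sl Proof of Theorem~\ref{sharp}, continued:} We cut the
curve into arcs, show that each of them binds less than its curvature
allows, and check that this gain pays for the cutting. Let $K\ge2$ be
an integer, to be fixed at the end. By $o(1)$ we mean a quantity
which tends to zero as $c\to1$ for a fixed $K$, uniformly in the
curve and in the index $n$. We assume $c\ge\frac12$. By (\ref{DW}) we
have $\|W\|_\infty\le c^{-1}-1=o(1)$, and $W\ne0$ because the curve
is not straight.\vspace{1mm}

{\em Step 1: the partition.} With $\lambda:=1/(384K)$ put
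$$ E(x):=\frac\lambda2\int_\R\e^{-\lambda|x-s|}W(s)\,\D s\,,\quad
\ell(x):=-16\ln E(x)\,,\quad\xi(x):=\int_0^x\frac{\D y}{\ell(y)}\,. $$
Then $1/\ell=o(1)$ and $|\ell'|\le1/(24K)$, so $\xi$ maps $\R$ onto
$\R$. We call the sets $\xi^{-1}([2i-1,2i+1))$, $i\in\mathbb Z$, {\em
blocks}, and the points $\xi^{-1}(2i)$ their centres. Divide the
blocks into groups of $2K+1$ consecutive ones. In the $n$-th group
select a block of the least $\nu$-measure; denote this measure by
$\tau_n$ and the centre by $x_n$. Let $I_n:=[x_n,x_{n+1})$, and let
$J_n$ be the union of $I_n$ with the two selected blocks at its ends.

The interval $\xi(J_n)$ has length at most $12K$, and
$|\D\ln\ell/\D\xi|=|\ell'|$. With $\ell_n:=\inf_{J_n}\ell$ we
therefore have $\ell_n\le\ell\le2\ell_n$ on $J_n$, that is,
\begin{equation}\label{Ebounds}
\e^{-\ell_n/8}\le E\le\e^{-\ell_n/16}\quad\text{on }J_n\,.
\end{equation}
Moreover, $|I_n|\ge2\ell_n$, the distance from $I_n$ to
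$\R\setminus J_n$ is at least $\ell_n$, and
$L_n:=|J_n|\le24K\ell_n$. Since
$\omega_n:=\int_{I_n}W\le C_K\int_{I_n}E$, the bound (\ref{Ebounds})
gives
\begin{equation}\label{small}
\omega_nL_n^5=o(1)\,.
\end{equation}
On $I_n$ write $W=Z_n+Y_n$, where
$Z_n(s):=\int_{J_n}\DD_1(s,t)\,\D t$. Extend both terms by zero, and
denote their integrals by $z_n$ and $y_n$. By {\em (a1)},
$$ Y_n\le\frac2\pi\int_{\ell_n}^\infty K_0(r/2)\,\D r\le C\e^{-\ell_n/2}\,, $$
so $y_n^{1/2}\le C\int_{I_n}E^2$ by (\ref{Ebounds}). Young's
inequality bounds $\int E^2$ by $C_K\sum_i(\int_i^{i+1}W)^2$, and a
unit interval meets at most two of the $I_n$. Hence
\begin{equation}\label{long}
\sum_ny_n^{1/2}\le C_K\sum_n\omega_n^2=o(1)\sum_n\omega_n^{3/2}\,.
\end{equation}

{\em Step 2: one arc.} Take $U=2W/(1-\frac32W)$, and let
$u_n,\delta_n,r_n$ be as in Lemma~\ref{oned}. For $c$ close to one we
have $U\le3W$, hence $\delta_n\le3L_n\omega_n=o(1)$. On $I_n$ we also
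have $2Z_n\le U\le2Z_n+(3+o(1))Z_n^2+3Y_n$. With (\ref{small}) this
gives
\begin{equation}\label{rn}
r_n\le\FF(Z_n)+o(1)\Big(\int Z_n^2+z_n^2\Big)+\frac32\,y_n\,.
\end{equation}
Put $\theta_n:=\nu(J_n)$ and
$\sigma_n:=\inf_x\nu(J_n\setminus[x-1,x+1])\le\theta_n$. We claim
that for $c$ close enough to one
\begin{equation}\label{arc}
(3\pi r_n)^{1/2}\le\theta_n-b_3\big(\sigma_n+z_n^{3/2}\big)+Cy_n^{1/2}\,,
\end{equation}
where $b_3$ and $C$ do not depend on $K$.

If $\theta_n^2\ge24\pi z_n$, the bound $r_n\le\frac32(z_n+y_n)$ gives
$(3\pi r_n)^{1/2}\le\frac12\theta_n+Cy_n^{1/2}$. Since $\sigma_n$ and
$z_n^{3/2}$ are both at most $\theta_n$, the claim holds with any
$b_3\le\frac14$.

If $\theta_n^2<24\pi z_n$, then $\theta_n>0$, and
$\theta_n^2L_n=o(1)$ by (\ref{small}). Consider the curve which
agrees with $\gamma$ on $J_n$ and continues straight outside it. Let
$\mu_n$ be its measure from Lemma~\ref{random}, and put
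$\tilde Z:=W_{\theta_n,L_n}*\mu_n$. Subtract $\RR^1_0$ from both
sides of (\ref{jensen}) for this curve and integrate over
$|s-t|<L_n$. We obtain
$$ 0\le Z_n\le\tilde Z\,,\qquad\int(\tilde Z-Z_n)\ge2b_1\theta_n\sigma_n\,. $$
The function $\tilde Z$ is supported in an interval of length $3L_n$,
and it satisfies $\int\tilde Z\le C\theta_n^2$ and
$\int\tilde Z^2\le C\theta_n^4$. Therefore
$$ \FF(\tilde Z)-\FF(Z_n)\ge\Big(1-6L_n\int\tilde Z\Big)\int(\tilde Z-Z_n)
\ge b_1\theta_n\sigma_n\,. $$
Convolution with a probability measure does not increase $\FF$.
Indeed, it preserves $\int Z$ and does not increase $\int Z^2$, while
$a\mapsto\iint Z(s)Z(t)|s-t+a|\,\D s\,\D t$ is even and convex, hence
minimal at $a=0$. Thus Lemma~\ref{second} and (\ref{rn}) yield
$$ 3\pi r_n\le\theta_n^2\Big(1-\frac{b_2}2\theta_n^2
-3\pi b_1\frac{\sigma_n}{\theta_n}\Big)+Cy_n\,. $$
The bracket is positive because $b_1<1/6\pi$. Taking the square root
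and using $z_n\le C\theta_n^2$ we arrive at (\ref{arc}).\vspace{1mm}

{\em Step 3: summation.} Each selected block lies in two of the $J_n$
and every other block in one, so
$\sum_n\theta_n=\theta+\sum_n\tau_n$. At least $K$ blocks of the
$n$-th group lie on the same side of the selected one. Hence
$J_{n-1}$ or $J_n$ contains $K+1$ blocks of measure at least
$\tau_n$. An interval of length two meets at most two blocks, so
$$ \sigma_{n-1}+\sigma_n\ge(K-1)\tau_n\,. $$
We now fix $K$ with $2/(K-1)\le b_3$; then
$\sum_n\tau_n\le b_3\sum_n\sigma_n$. By (\ref{small}) the remainders
$\delta_n^{5/4}u_n^{1/2}$ of Lemma~\ref{oned} are
$o(1)\,\omega_n^{3/2}$. Moreover,
$z_n^{3/2}\ge\frac12\omega_n^{3/2}-y_n^{1/2}$. Combining
Lemmas~\ref{reduction} and \ref{oned} with (\ref{arc}) and
(\ref{long}), we find
$$ (3\pi)^{1/2}S_{1/4}(\gamma)\le\theta-\Big(\frac{b_3}2-o(1)\Big)\sum_n\omega_n^{3/2}\,. $$
This is less than $\theta$ for $c$ close enough to one, which is the
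claim for $\alpha=2$. \quad\QED\vspace{3mm}

For $p\ge\frac14$ the theorem implies
$S_p\le(\alpha^2\theta^4/36\pi^2)^p$, and by (\ref{weak}) this
constant is again optimal. Above the critical exponent we can also
identify the best curve.

\begin{theorem}\label{supercrit}
For every $p_0>\frac14$ there is a $\theta_0>0$ such that for all
$\alpha>0$ and $p\ge p_0$, any curve of total curvature
$\theta\in(0,\theta_0]$ satisfies
$$ S_p(\gamma)\le S_p(\gamma_\theta)=e_1(\gamma_\theta)^p\,. $$
Equality holds only if the curve is congruent to the broken line.
\end{theorem}
{\sl Proof:} Put $\eta:=\sigma/\theta$ and
$x_j:=(e_j(\gamma)/e_1(\gamma_\theta))^{1/4}$. We will show that for
small $\theta$
\begin{equation}\label{three}
\sum_jx_j\le1+o(1)\,,\qquad\sum_{j\ge2}x_j\le C\eta\,,\qquad x_1\le1-b\eta\,,
\end{equation}
where $o(1)$ now refers to $\theta\to0$. The first bound follows from
Theorem~\ref{sharp} and (\ref{weak}).

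For the second, note that the infimum defining $\sigma$ is attained,
say at $x=0$. Let $\nu_1$ and $\nu_2$ be the restrictions of $\nu$ to
$[-1,1]$ and to its complement. By (\ref{West}), the first potential
of Lemma~\ref{reduction} satisfies $U\le U_1+U_2$, where
$$ U_i(s):=C\Big(\int\e^{-|s-a|/8}\,\D\nu_i(a)\Big)^2 . $$
If $\psi(0)=0$, then $|\psi(s)|^2\le|s|\,\|\psi'\|^2$, and so
$\int U_1|\psi|^2\le C\theta^2\|\psi'\|^2\le\frac12\|\psi'\|^2$. The
minimax principle gives $q_{j+1}(U)\le q_j(2U_2)$. Lemma~\ref{oned}
with unit intervals then yields
$\sum_{j\ge2}e_j(\gamma)^{1/4}\le C\sigma$, and it remains to use
(\ref{weak}). In particular, $\gamma_\theta$ has exactly one bound
state.

For the third bound write $\lambda_1(\gamma)=-\kappa^2$ and
$\lambda_1(\gamma_\theta)=-\kappa_\theta^2$. We may assume
$\kappa>1$, and we know that $\kappa\le\kappa_\theta\le2$. For
$0\le g\in L^2(\R)$ put
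$$ X(g):=(g,\RR^\kappa_\theta g)-\frac{\|g\|^2}\kappa\,,\qquad
G(g):=\iint_{|s-t|<4}(g(s)-g(t))^2\,\D s\,\D t\,. $$
The broken line is dilation invariant, so
$\|\RR^\kappa_\theta\|=\kappa_\theta/\kappa$ and
$X(g)\le\kappa^{-1}(\kappa_\theta-1)\|g\|^2$. On the other hand, the
kernel of $\RR^\kappa_0$ has the row integrals $1/\kappa$ and is
bounded below by a positive constant for $|s-t|<4$. With (\ref{DW})
this gives $X(g)\le\int W_\theta g^2-bG(g)$.

The norms $g_i$ of $g$ in $L^2(i,i+1)$ satisfy
$|g_i-g_{i+1}|^2\le G(g)$. From
$g(s)^2+g(t)^2=(g(s)-g(t))^2+2g(s)g(t)$ we also get
$g_1^2\le G(g)+(g,Bg)$, where $B$ is the operator with the kernel
$B(s,t)$. Hence $g_i^2\le C(1+i^2)(G(g)+(g,Bg))$. As
$W_\theta(s)\le C\theta^2\e^{-|s|/4}$, we conclude that
$X(g)\le C\theta^2(g,Bg)$ for small $\theta$. Consequently,
$$ X(g)-b_1\theta\sigma\,(g,Bg)\le(1-b\eta)X(g)
\le(1-b\eta)\,\frac{\kappa_\theta-1}\kappa\,\|g\|^2\,. $$
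Apply this to the translates of $g$ and average them with $\mu$. By
(\ref{jensen}) and $\|\RR^\kappa_\gamma\|=1$ we obtain
$\kappa-1\le(1-b\eta)(\kappa_\theta-1)$. Thus $x_1^4\le1-b\eta$,
which proves (\ref{three}) after a change of $b$.

Since all $x_j\le1$, it suffices to treat $p=p_0$. If $\eta=0$, there
is at most one bound state and Theorem~\ref{ground} applies. Because
$4p>1$, there is an $\eta_0>0$ depending only on $p$ such that
$$ \sum_jx_j^{4p}\le1-b\eta+(C\eta)^{4p}<1\qquad\text{for }0<\eta\le\eta_0\,. $$
For $\eta>\eta_0$ the sum is at most $(1-b\eta_0)^{4p-1}(1+o(1))$,
which is less than one for $\theta$ small enough. \quad\QED

\begin{remark}
{\rm We have not computed $c_0$ or $\theta_0$. The dependence of
$\theta_0$ on $p_0$ cannot be removed. Indeed, by Theorem~\ref{sharp}
a small corner is beaten at $p=\frac14$ by finitely many smaller ones
of the same total angle, and by continuity the same happens for $p$
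slightly larger. Two questions remain open: the exact supremum of
$S_p$ when $\theta<\pi$ is not small, and the exact infimum of
$\lambda_1$ when $\theta>\pi$ is not a multiple of $\pi$.}
\end{remark}


\setcounter{section}{1}\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

Here we prove Lemma~\ref{oned}. The idea is to replace the potential
in each interval by a point interaction. Consider one interval
$I=[y,z]$ of length $L$ with $u>0$, and drop the index $n$. Let
$\phi_\pm$ solve $-\phi''=U\phi$ with
$$ \phi_-(y)=\phi_+(z)=1\,,\qquad\phi_-'(y)=\phi_+'(z)=0\,. $$
Both solutions take values in $[1-\delta,1]$, so they agree at some
point $x\in I$. Let $\phi:=\phi_-$ on $[y,x]$ and $\phi:=\phi_+$ on
$[x,z]$. For $\psi=\phi\chi$, integration by parts gives
\begin{equation}\label{gsr}
\int_I\big(|\psi'|^2-U|\psi|^2\big)=\int_I\phi^2|\chi'|^2-a\,|\chi(x)|^2\,,
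\end{equation}
where $a=\phi_-\phi_+'-\phi_-'\phi_+$ is the Wronskian. Evaluating it
at $z$ we get $a=\int_IU\phi_-$. Since
$\phi_-(s)\le1-(1-\delta)\int_y^s(s-s')U(s')\,\D s'$, it follows that
$a\le2r$.

Next we remove the weight $\phi^2\ge1-2\delta$. Let $\tilde\chi$ be
$\chi$ carried over to the interval $\tilde I$ obtained by stretching
$I$ by the factor $1+4\delta$. As $\delta\le\frac1{12}$, we have
$(1+4\delta)^{-1}\le1-3\delta$, and thus
$$ \int_I\phi^2\big(|\chi'|^2+q^2|\chi|^2\big)
-\int_{\tilde I}\big(|\tilde\chi'|^2+q^2|\tilde\chi|^2\big)
\ge\delta\int_I|\chi'|^2-6\delta q^2\int_I|\chi|^2\,. $$
Suppose that $0<q\le t<(u/L)^{1/2}$, so that $12q^2L^2\le1$. Using
$\int_I|\chi|^2\le2L|\chi(x)|^2+2L^2\int_I|\chi'|^2$ and (\ref{gsr})
we obtain
\begin{equation}\label{replace}
\int_I\big(|\psi'|^2+(q^2-U)|\psi|^2\big)
\ge\int_{\tilde I}\big(|\tilde\chi'|^2+q^2|\tilde\chi|^2\big)
-\big(2r+12t^2L^2u\big)|\chi(x)|^2\,.
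\end{equation}

Now fix $t>0$ and call $I_n$ {\em heavy} if
$t<t_n:=(u_n/|I_n|)^{1/2}$. There are finitely many heavy intervals.
Stretch each of them as above and replace the potential in it by the
point mass appearing in (\ref{replace}). Leave the other intervals
unchanged, and call the resulting measure $\tilde U$. Since $\phi=1$
at the endpoints, the substitutions combine into a linear bijection
of $W_{1,2}(\R)$. By (\ref{replace}), for every $q\in(0,t]$ the
number of $q_j(U)$ exceeding $q$ is at most that of the
$q_j(\tilde U)$. Integrating over $q$ we get
$$ \sum_j\min(q_j(U),t)\le\sum_j\min(q_j(\tilde U),t)\,. $$
Remove from $\tilde U$ the point masses larger than $2t$. Each of
them is a rank-one perturbation, so its removal lowers the last sum
by at most $t$. To what remains we apply (\ref{HLT}). This bounds the
sum by
$$ \sum_{n:\,t<t_n}\min\big(r_n+6t^2|I_n|^2u_n,\,t\big)
+\sum_{n:\,t\ge t_n}\frac{u_n}2\,. $$
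For $t\ge t_n$ we have $t\ge u_n\ge r_n$, and always
$\frac12u_n\le r_n+\frac14\delta_nu_n$. Hence
$$ \sum_j\min(q_j(U),t)\le\sum_n\Big(\min(r_n,t)
+6t^2|I_n|^2u_n1_{t<t_n}+\tfrac14\delta_nu_n1_{t\ge t_n}\Big)\,. $$
Finally, integrate this inequality against $\frac14t^{-3/2}\D t$ over
$(0,\infty)$. The integral of $\min(\rho,t)$ is $\rho^{1/2}$ for any
$\rho\ge0$, and the two error terms contribute
$(1+\frac18)\,\delta_n^{5/4}u_n^{1/2}$. This proves the first
inequality of the lemma. The second follows from $r_n\le\frac12u_n$
and $2^{-1/2}+2\cdot12^{-5/4}<1$. \quad\QED


\end{document}
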